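\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof} }%
{\hfill $\Box$ \end{trivlist}}
\newenvironment{remark}{\begin{trivlist}\item[]{\bf Remark} }%
{\end{trivlist}}
\newenvironment{example}{\begin{trivlist}\item[]{\bf Example} }%
{\end{trivlist}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{A short proof of Sawon's bound on the second Betti number of
hyperk{\"a}hler manifolds of complex dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sawon proved that $b_2\leq 23$ for irreducible compact hyperk{\"a}hler
manifolds of complex dimension six whose Looijenga-Lunts-Verbitsky
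decomposition satisfies a certain assumption. We deduce his theorem from one
elementary trace estimate for tensors, without computing the dimension of any
summand.
\end{abstract}

\section{Introduction}

Let $M$ be an irreducible compact hyperk{\"a}hler manifold, that is, a compact
Riemannian manifold with holonomy group $\mathrm{Sp}(n)$. We fix one of its
parallel complex structures, and dimension will mean the complex dimension
$2n$. When $n=2$ the second Betti number satisfies $b_2\leq 23$, by a theorem
of Beauville and Guan (see~\cite{guan01}). Bounds of this kind bear on the
finiteness problem: Huybrechts~\cite{huybrechts03} showed that $\Hh^2(M,\Z)$,
with a suitably normalized Beauville-Bogomolov form, leaves only finitely many
diffeomorphism types in each dimension.

By work of Looijenga and Lunts~\cite{ll97} and Verbitsky~\cite{verbitsky96},
the cohomology of $M$ is a representation of $\so(N,\C)$, where $N=b_2+2$.
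Sawon~\cite{sawon} obtained the bound $b_2\leq 23$ in dimension six under an
assumption on the irreducible summands of this representation. He lists the
possible summands, computes the contribution of each to the Betti numbers,
substitutes these into a linear relation of Salamon~\cite{salamon96}, and
checks the sign of every term in the resulting cubic identity.

In this article we replace those calculations by a symmetry argument; the
statement is Theorem~\ref{six}. Let $h$ be the operator that records the
degree, measured from the middle. Salamon's relation forces $h^2$ to have mean
value at least $1$ on the even cohomology. Under Sawon's assumption, this
cohomology is built from tensors of order at most three in $N$ variables. Now
$h$ is a multiple of the infinitesimal rotation of one coordinate plane, and
averaging over all the coordinate planes shows that $h^2$ has mean value at
most $24(N+1)/N(N-1)$ on every invariant space of such tensors. This number is
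less than $1$ when $N\geq 26$. The symmetry type of the tensors plays no role,
so all summands are treated at once. The same estimate gives the bound in
dimension four, Sawon's conditional bound in dimension eight, and a
conditional bound of Kim and Laza in every dimension.

The closest earlier work is that of Kim and Laza~\cite{kl20}, to whom we owe
the idea of reading Salamon's relation as a statement about the mean value of
$h^2$. They compute this mean on each irreducible representation by expanding
the Weyl character formula to second order, and then maximize it by an
induction on highest weights. Our Lemma~\ref{tensor} can be read off from
their results; the point here is that it has a direct proof a few lines long,
needing neither characters nor weights. The two steps of that proof are
classical in representation theory: the first is the argument behind Dynkin's
index formula~\cite{dynkin52}, and the second writes the Casimir operator in
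terms of transpositions and contractions (see Nazarov~\cite{nazarov96}). The
hypothesis of Kim and Laza also restricts the odd cohomology. Like Sawon, we
need no such restriction in dimension six, because the odd terms of Salamon's
relation have a favourable sign.

Recently Fu, Wang, Wang, and Zheng~\cite{fwwz26} removed the assumption from
Sawon's theorem. Their proof is considerably longer, adding curvature
inequalities for Segre classes and the Hodge-Riemann relations on the
projectivized cotangent bundle to the count of summands. We neither use nor
reprove their result.

\section{Dimension four}

We set up the method in any dimension, and try it first on fourfolds. Let $h$
act on $\Hh^k(M,\C)$ as multiplication by $k-2n$. On a non-zero graded vector
space $W$, the mean value of $h^2$ is
$$s(W)=\frac{\tr(h^2|_W)}{\dim W}.$$
Combined with Poincar{\'e} duality, the relation of Salamon~\cite{salamon96}
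reads
$$\sum_{k=0}^{4n}(-1)^k\left(3(k-2n)^2-n\right)b_k=0.$$
For odd $k$ we have $(k-2n)^2\geq 1$, so the odd terms are non-positive when
$n\leq 3$. The even terms then have a non-negative sum, which says that
\begin{equation}
\label{salamon}
s(\Hh^{\mathrm{even}}(M,\C))\geq \frac{n}{3}\qquad\mbox{if }n\leq 3.
\end{equation}

The other geometric input is the following structure theorem (see
also~\cite[Section~2]{gklr22}). Let $V=\Hh^2(M,\C)\oplus U$ be the orthogonal
sum of $\Hh^2(M,\C)$, with its Beauville-Bogomolov form, and a hyperbolic
plane $U$. Thus $\dim V=N=b_2+2\geq 5$.

\begin{theorem}[Looijenga and Lunts~\cite{ll97}, Verbitsky~\cite{verbitsky96}]
\label{llv}
The Lefschetz operators and their duals generate an action of $\so(V)$ on the
complex cohomology of $M$, preserving the parity of the degree. The operator
$h$ is the element of $\so(U)\subset\so(V)$ with eigenvalues $-2$ and $2$ on
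$U$. The subring $A$ generated by $\Hh^2(M,\C)$ is an irreducible
subrepresentation, isomorphic to the space of trace-free tensors in
$\Sym^nV\subset V^{\otimes n}$.
\end{theorem}

The Looijenga-Lunts-Verbitsky decomposition writes the cohomology as the
direct sum of $A$ and further irreducible representations. Every summand is
graded, and its degrees are symmetric about $2n$ by hard Lefschetz. The value
of $s$ on a direct sum is a weighted average of its values on the summands.
So for $n\leq 3$ some summand $W$ of the even cohomology has $s(W)\geq n/3$,
and we need an upper bound to set against this.

\begin{lemma}
\label{tensor}
Every non-zero $\so(V)$-invariant subspace $W\subset V^{\otimes d}$ satisfies
$$s(W)\leq\frac{8d(N+d-2)}{N(N-1)}.$$
\end{lemma}

\begin{proof}
Choose an orthonormal basis $v_1,\ldots,v_N$ of $V$ with $v_1,v_2\in U$. Let
$E_{ab}$ be the matrix units and put $X_{ab}=E_{ab}-E_{ba}$, so that
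$h=\pm 2\sqrt{-1}\,X_{12}$. The ${N\choose 2}$ elements $X_{ab}$ with $a<b$
are conjugate under signed permutation matrices in $\mathrm{SO}(V)$, and this
connected group preserves $W$. Their squares therefore have the same trace on
$W$, and
\begin{equation}
\label{average}
\tr(h^2|_W)=\frac{8}{N(N-1)}\,\tr(C|_W),\qquad\mbox{where}\quad
C=-\sum_{a<b}X_{ab}^2.
\end{equation}

On $V$ we have $C=\sum_{a<b}(E_{aa}+E_{bb})=N-1$. On $V\otimes V$ we have
$$-\sum_{a<b}X_{ab}\otimes X_{ab}
=\sum_{a,b}E_{ab}\otimes E_{ba}-\sum_{a,b}E_{ab}\otimes E_{ab}=P-K,$$
where $P$ exchanges the factors and $K$ sends $v_a\otimes v_b$ to
$\delta_{ab}\sum_cv_c\otimes v_c$. Since $X_{ab}$ acts on $V^{\otimes d}$ as
the sum of its actions on the factors, expanding the squares gives
\begin{equation}
\label{casimir}
C=d(N-1)+2\sum_{1\leq i<j\leq d}(P_{ij}-K_{ij}),
\end{equation}
where $P_{ij}$ and $K_{ij}$ act on the $i$th and $j$th factors. For the
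Hermitian inner product in which the products of the $v_a$ are orthonormal,
these operators are self-adjoint, with $P_{ij}\leq 1$ and $K_{ij}\geq 0$.
Hence every eigenvalue of $C$ is at most $d(N-1)+d(d-1)=d(N+d-2)$, and the
lemma follows from~(\ref{average}).
\end{proof}

\begin{theorem}[Beauville, Guan~\cite{guan01}]
An irreducible compact hyperk{\"a}hler manifold of complex dimension four has
$b_2\leq 23$.
\end{theorem}

\begin{proof}
As $A$ contains $\Hh^0$ and $\Hh^2$, the other summands of the even cohomology
lie in the middle degree, where $h=0$. So~(\ref{salamon}) and the lemma give
$2/3\leq s(A)\leq 16/(N-1)$, that is, $N\leq 25$.
\end{proof}

\section{Dimension six}

To state the theorem we use the convention of~\cite{sawon}: the highest weight
vector of a summand lies in the lowest degree in which that summand occurs,
and has a Hodge type $(p,q)$ with $p\geq q$.

\begin{theorem}[Sawon~{\cite[Theorem~3]{sawon}}]
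\label{six}
Let $M$ be an irreducible compact hyperk{\"a}hler manifold of complex
dimension six. Suppose that each summand of its Looijenga-Lunts-Verbitsky
decomposition whose highest weight vector lies in $\Hh^{2,2}(M)$ or
$\Hh^{3,1}(M)$ is isomorphic to $V$, $\Lambda^2V$, or $\Lambda^3V$. Then
$b_2\leq 23$.
\end{theorem}

\begin{proof}
By~(\ref{salamon}), some summand $W$ of the even cohomology has $s(W)\geq 1$.
Then $h\neq 0$ on $W$, so the highest weight vector of $W$ has degree $0$,
$2$, or $4$. The ring $A$ contains $\Hh^0$, $\Hh^2$, and $\Hh^{4,0}$, the last
being spanned by the square of the holomorphic symplectic form. Thus either
$W=A$ or the hypothesis applies to $W$, and in both cases $W$ embeds in
$V^{\otimes d}$ for some $d\leq 3$. Lemma~\ref{tensor} gives
$$1\leq s(W)\leq\frac{24(N+1)}{N(N-1)},\qquad\mbox{that is,}\qquad
N(N-25)\leq 24.$$
Therefore $N\leq 25$ and $b_2\leq 23$.
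\end{proof}

\begin{example}
On $A$ we have $P_{ij}=1$ and $K_{ij}=0$, so the lemma is an equality there.
On $\Lambda^kV$ we have $P_{ij}=-1$ and $K_{ij}=0$, so~(\ref{average})
and~(\ref{casimir}) give
\begin{equation}
\label{exterior}
s(\Lambda^kV)=\frac{8k(N-k)}{N(N-1)}.
\end{equation}
The Hilbert scheme of three points on a K3 surface attains the bound of the
theorem. It has $N=25$ and cohomology $A\oplus\Lambda^2V$
(see~\cite{gklr22}), with summands of dimensions $2900$ and $300$. The mean
values are $26/25$ and $46/75$, whose weighted average is exactly $1$, in
agreement with Salamon's relation.
\end{example}

\begin{remark}
Sawon also phrases his assumption as the absence of $\Lambda^4V$,
$\Lambda^5V$, $\ldots$. This is the same condition. In the usual coordinates,
the highest weight of a summand that starts in degree four has first entry
$1$, so it is $(1,\ldots,1,0,\ldots,0)$ up to the sign of the last entry. The
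summand is then an exterior power of $V$, or one half of the middle exterior
power. By~(\ref{exterior}) we have $s(\Lambda^4V)=704/650>1$ when $N=26$, so
the present argument cannot dispense with the assumption.
\end{remark}

\section{Higher dimensions}

For $n\geq 4$ the odd terms of Salamon's relation no longer all have the same
sign. If the odd Betti numbers vanish, however, the relation says that
$s(\Hh^{\mathrm{even}}(M,\C))=n/3$, and again some summand has $s(W)\geq n/3$.

In dimension eight, Sawon allows the summands $A$, $\Lambda^kV$ for $k\leq 5$,
and one constituent of $V\otimes\Lambda^kV$ for each $k\leq 3$. Apart from
$\Lambda^5V$, all of these consist of tensors of order at most four. His
result is therefore contained in the following statement.

\begin{theorem}[cf.\ Sawon~{\cite[Theorem~4]{sawon}}]
\label{eight}
Let $M$ be an irreducible compact hyperk{\"a}hler manifold of complex
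dimension eight with no odd cohomology. Suppose that each summand of its
Looijenga-Lunts-Verbitsky decomposition either embeds in $V^{\otimes d}$ for
some $d\leq 4$ or is isomorphic to $\Lambda^5V$. Then $b_2\leq 24$.
\end{theorem}

\begin{proof}
Take a summand with $s(W)\geq 4/3$. In the first case Lemma~\ref{tensor} gives
$N(N-25)\leq 48$, and in the second case~(\ref{exterior}) gives
$(N-6)(N-25)\leq 0$. Either way $N\leq 26$.
\end{proof}

Finally, we recover the bound in arbitrary dimension that was predicted by
Sawon~\cite{sawon} and Kurnosov~\cite{kurnosov15}. The condition on highest
weights below is conjectured by Green, Kim, Laza, and Robles~\cite{gklr22} to
hold for every $M$.

\begin{theorem}[Kim and Laza~\cite{kl20}]
Let $M$ be an irreducible compact hyperk{\"a}hler manifold of complex
dimension $2n$ with no odd cohomology. Suppose that the highest weight $\mu$
of each summand of its Looijenga-Lunts-Verbitsky decomposition satisfies
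$\sum_i|\mu_i|\leq n$. Then
$$b_2\leq\frac{21+\sqrt{433+96n}}{2}.$$
\end{theorem}

\begin{proof}
Take a summand with $s(W)\geq n/3$. The eigenvalues of $h$ on $W$ are even, so
the entries of its highest weight are integers. By Weyl's construction
(see~\cite[Section~19.5]{fh91}), $W$ embeds in $V^{\otimes d}$ with
$d=\sum_i|\mu_i|\leq n$. Lemma~\ref{tensor} now gives
$N(N-1)\leq 24(N+n-2)$, that is, $b_2^2-21b_2+2-24n\leq 0$.
\end{proof}

\end{document}
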